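\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\mbq}{\mathbf{q}}
\newcommand{\zs}{\bbz^\times}
\newcommand{\cH}{\check{\mathbb{H}}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ZB}{\bbz(2)_{\mathcal{B}r}}
\newcommand{\ZD}{\bbz(2)_{\mathcal{D}/\bbr}}
\newcommand{\HD}{H^2_{\mathcal{D}/\bbr}(X;\bbz(2))}
\newcommand{\HB}[2]{H^{#1,2}_{\mathrm{Br}}(#2,\underline{\bbz})}
\newcommand{\PW}{PW^{\nabla}(X)}
\newcommand{\sigtor}{\aleph_{\mathrm{tor}}}

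\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Deligne Cohomology in Weight Two]{Deligne Cohomology of Real Varieties in Weight Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of dos Santos and Lima-Filho which presents the integral Deligne cohomology group $\HD$ of a smooth real projective variety $X$ as an extension of the equivariant signature group by the differential Picard-Witt group. The extension is read off from the low-degree terms of a spectral sequence on the orbit space $X(\bbc)/\frS$, where $\frS:=Gal(\bbc/\bbr)$.
\end{abstract}

\maketitle

\tableofcontents

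\section{Introduction}

For a compact complex manifold $Y$, Deligne observed that the second hypercohomology group of the complex
$$
\bbz(2)\to\calo\xrightarrow{d}\Omega^1,\qquad \bbz(2):=(2\pi i)^2\bbz,
$$
classifies holomorphic line bundles with a holomorphic connection; see \cite[\S 1]{EV}. When $Y$ is projective these connections are flat, and the group is just $H^1(Y;\bbc^\times)$; cf. \cite{HL}.

In \cite{dSLF}, dos Santos and Lima-Filho construct an integral Deligne cohomology for real varieties $X$, based on the bigraded Bredon cohomology of $X(\bbc)$ under the action of $\frS:=Gal(\bbc/\bbr)=\{1,\sigma\}$. Their main theorem is the real counterpart of Deligne's observation. It involves two groups, whose definitions are recalled below. The \emph{differential Picard-Witt group} $\PW$ classifies holomorphic line bundles with connection, equipped with a parallel hermitian pairing between conjugate fibers which is positive over $X(\bbr)$. The \emph{equivariant signature group} $\sigtor(X)\subseteq H^0(X(\bbr);\zs)$ records the signs taken at real points by the torsion classes in $\HB{2}{X(\bbc)}$. Writing $\Psi$ for the map that takes the signs of a Deligne class, the result is as follows.
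\smallskip

\noindent{\bf Theorem \ref{thm:main}} (\cite[Theorem 5.10]{dSLF}){\bf .}\ {\it
For every smooth projective variety $X$ over $\bbr$ there is an exact sequence, natural in $X$,
$$
0\to\PW\to\HD\xrightarrow{\Psi}\sigtor(X)\to0.
$$
}

The only earlier proof known to us is the one in \cite[Appendix B]{dSLF}. It converts \v{C}ech cocycles of the Deligne complex into transition functions and connection forms, solves $\bar\partial$-equations to make them holomorphic, and checks injectivity and surjectivity by two further cochain computations.

The proof given here needs none of these steps. We work on the orbit space $Q:=X(\bbc)/\frS$, with the sheaf $\calu$ of locally constant functions $g$ satisfying $g\cdot\overline{\sigma^*g}=1$. This sheaf plays the part of $\bbc^\times$ in the complex case. Positivity over $X(\bbr)$ is exactly what makes a flat bundle with a pairing locally trivial over $Q$, and this gives:
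\smallskip

\noindent{\bf Proposition \ref{prop:pw}.}\ {\it
There is a natural isomorphism $\PW\cong H^1(Q;\calu)$.
}
\smallskip

\noindent On the other hand, $\HD$ is computed by a complex on $Q$ with only two cohomology sheaves: $\calu$ in degree $1$, and the sheaf of signs on $X(\bbr)$ in degree $2$. Its spectral sequence yields the theorem.

The method has classical sources. The spectral sequence on an orbit space is due to Grothendieck \cite[Th\'eor\`eme 5.2.1]{Gro}, and Krasnov \cite{Kra} applied it to real varieties; see \cite[\S 2.1]{BL} for evaluation at real points as an edge map, and \cite{Hon} for Bredon cohomology as sheaf cohomology of the orbit space. In a smooth theory of Borel type, Flydal, Quick and Svanes \cite{FQS} classify Real line bundles with connection; there $\overline{\sigma^*L}$ is identified with $L$ rather than with its dual, and no signs occur. From \cite{dSLF} we keep the idea used to find the image of $\Psi$, namely that a real class in $F^2H^2$ vanishes (Proposition 5.6). The normalization $g\cdot\overline{\sigma^*g}=1$ of transition functions (Remark 5.9) and versions of the local facts in our Proposition \ref{prop:local} (Lemmas B.2, B.4 and Remark B.5) also appear there. We prove what we need of these statements, and take from that paper only the constructions required to state the theorem.

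Section \ref{sec:ord} recalls these constructions and computes the cohomology sheaves of the Bredon complex. Section \ref{sec:pw} deals with $\PW$. Section \ref{sec:main} proves the theorem and ends with an explicit formula for $\PW$. Appendix \ref{app:borel}, which the proof does not use, checks our conventions against Borel cohomology.

\section{Ordinary equivariant cohomology and the orbit space}
\label{sec:ord}

Throughout, $X$ is a smooth projective variety over $\bbr$, $M:=X(\bbc)$, and $\pi\colon M\to Q:=M/\frS$ is the quotient map. We fix $i=\sqrt{-1}$ and use the following conventions.

\noindent{\bf a)}\ Invariant open subsets of $M$ are identified with open subsets of $Q$. Thus presheaves on the equivariant site $M_{eq}$ of \cite{dSLF} are presheaves on $Q$. We regard $X(\bbr)$ as a closed subset of $Q$.

\noindent{\bf b)}\ For a complex of presheaves $\calf$ on $Q$, we write $\cH^n(\calf)$ for its \v{C}ech hypercohomology and $\calh^j(\calf)$ for the sheaf associated to $U\mapsto H^j(\calf(U))$.

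\noindent{\bf c)}\ For a function or form $\theta$ on an invariant open set, put $\theta^\dagger:=\overline{\sigma^*\theta}$. Let $\cale^*$ be the complex of smooth complex-valued forms with $\theta^\dagger=\theta$, and let $F^2\cale^*$ be the subcomplex of sums of forms of types $(a,b)$ with $a\geq2$. By invariant partitions of unity, the hypercohomology of these two complexes is the cohomology of their global sections.

\noindent{\bf d)}\ An invariant metric gives each orbit a basis of \emph{standard neighborhoods}: an invariant ball around a real point, or two disjoint conjugate balls around a free orbit. They admit smooth equivariant deformation retractions onto the orbit.

\subsection{Sheaves on the orbit space}

We use two standard facts. The space $Q$ is a compact polyhedron \cite{Ill}, and on a paracompact space the \v{C}ech cohomology of a presheaf equals the cohomology of the associated sheaf \cite[II.5.10]{God}.

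\begin{lemma}
\label{lem:edge}
Let $a\in\{0,1\}$, and let $\calf$ be a complex of presheaves on $Q$ with $\calh^j(\calf)=0$ for all $j<2$ other than $a$. Then there is a natural exact sequence
$$
0\to H^{2-a}(Q;\calh^a(\calf))\to\cH^2(\calf)\to H^0(Q;\calh^2(\calf)),
$$
whose last map sends a class to its germs.
\end{lemma}

\begin{proof}
The covers by open stars of the iterated barycentric subdivisions of $Q$ are cofinal, and their alternating \v{C}ech double complexes have at most $1+\dim Q$ columns. So, even for unbounded $\calf$, one obtains in the limit a convergent spectral sequence
\begin{equation}
\label{eq:ss}
E_2^{r,s}=H^r(Q;\calh^s(\calf))\ \Longrightarrow\ \cH^{r+s}(\calf).
\end{equation}
The only terms of total degree $2$ are $E_2^{2-a,a}$ and $E_2^{0,2}$. No nonzero differential enters either of them or leaves the first.
\end{proof}

\begin{definition}
Let $\calv$ be the sheaf on $Q$ of locally constant complex functions $v$ with $v^\dagger=v$. Let $\calu$ be the multiplicative sheaf of locally constant complex functions $g$ with $gg^\dagger=1$.
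\end{definition}

The real-valued sections of $\calv$ form the constant sheaf $\bbr$ on $Q$, which contains the constant sheaf $\bbz(2)$. The map $v\mapsto\exp(v/2\pi i)$ gives an exact sequence
\begin{equation}
\label{eq:exp}
0\to\bbz(2)\to\calv\to\calu\to0,
\end{equation}
since on stalks it is $\bbc\to\bbc^\times$ at a free orbit and $\bbr\to U(1)$ at a real point. By the Poincar\'e lemma and averaging, $\calh^0(\cale^*)=\calv$ and $\calh^j(\cale^*)=0$ for $j\neq0$.

\subsection{The Bredon and Deligne complexes}

We spell out the constructions of \cite{dSLF} in weight $2$. For $\frS$-manifolds $Y$ and $U$, let $C_n(Y)(U)$ be the abelian group generated by symbols $f\otimes m$, where $S\to U$ is an equivariant finite covering, $f\colon\Delta^n\times S\to Y$ is smooth and equivariant, and $m\colon S\to\bbz$ is locally constant and invariant. The relations are additivity in $m$ and
$$
\phi^*f\otimes m=f\otimes\phi_*m
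$$
for morphisms $\phi$ of coverings of $U$, where $\phi_*$ sums over fibers. The face maps make $C_*(Y)$ a complex of presheaves.

Let $T:=(\bbc^\times)^2$, with $\frS$ acting by conjugation, and consider the axes $T_1:=1\times\bbc^\times$ and $T_2:=\bbc^\times\times1$. The form $\omega_2:=\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\in\cale^2(T)$ is closed and restricts to zero on both axes.

\begin{definition}
\label{def:complexes}
\begin{enumerate}[i.]
\item The \emph{Bredon complex} $\ZB$ is, in degree $j$, the quotient of $C_{2-j}(T)$ by the images of $C_{2-j}(T_1)$ and $C_{2-j}(T_2)$.
\item The map $\tau\colon\ZB\to\cale^*$ sends $f\otimes m$ to the integral of $m\cdot f^*\omega_2$ along the fibers of $\Delta^n\times S\to U$. With the usual signs on the differentials, it is a map of complexes by Stokes' theorem.
\item With $\imath$ denoting the inclusion, the \emph{Deligne complex} is
$$
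\ZD:=\cone\left(\ZB\oplus F^2\cale^*\xrightarrow{\ \tau-\imath\ }\cale^*\right)[-1],
$$
and $\HD:=\cH^2(\ZD)$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:cone}
In \cite[Definition 2.5]{dSLF} the quotient in (i) is written as the cone of $C_*(T_1)\oplus C_*(T_2)\to C_*(T)$. The direct sum must be read as the sum inside $C_*(T)$; the cone is then quasi-isomorphic to the quotient, compatibly with $\tau$. A literal direct sum would count the point $T_1\cap T_2$ twice and add a copy of $\bbz$ in degree $1$, contrary to the vanishing of $\HB{1}{pt}$ used in that paper.
\end{remark}

The hypercohomology $\cH^n(\ZB)$ of a $\frS$-manifold is naturally isomorphic to its Bredon cohomology in bidegree $(n,2)$; see \cite{Yang} and \cite[Theorem 2.6]{dSLF}. This identification is part of the formulation of the theorem, and we use it only to write $\HB{2}{M}$ for $\cH^2(\ZB)$. For a point this group is $\zs=\{\pm1\}$, as we recompute below.

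\begin{definition}
\label{def:sig}
The \emph{signature map} $\aleph\colon\HB{2}{M}\to H^0(X(\bbr);\zs)$ sends $\beta$ to the function $x\mapsto\beta|_x$. The image of the torsion subgroup under $\aleph$ is denoted $\sigtor(X)$. Finally $\Psi:=\aleph\circ\varrho$, where $\varrho\colon\HD\to\HB{2}{M}$ is induced by the projection $\ZD\to\ZB$.
\end{definition}

\subsection{Cohomology sheaves and periods}

\begin{proposition}
\label{prop:local}
\begin{enumerate}[i.]
\item $\calh^j(\ZB)=0$ for $j\neq0,2$.
\item $\tau$ maps $\calh^0(\ZB)$ isomorphically onto $\bbz(2)\subset\calv$.
\item Restriction to real points identifies $\calh^2(\ZB)$ with the constant sheaf $\zs$ on $X(\bbr)$, extended by zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h\colon I\times U'\to U$ be a smooth equivariant homotopy. Path lifting identifies $h^*S$ with $I\times h_0^*S$, naturally in the covering $S\to U$. A generator $f\otimes m$ thus yields a map $\Delta^n\times I\times h_0^*S\to Y$, and subdividing the prism gives a chain homotopy between $h_0^*$ and $h_1^*$, natural in $Y$ (as in \cite[Lecture 2]{MVW}). Applying this to standard neighborhoods, we see that restriction identifies the stalk of $\calh^j(\ZB)$ at an orbit $O$ with $H^j(\ZB(O))$.

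Pick $x\in O$, with stabilizer $G\subseteq\frS$, and let $\sing Y$ be the simplicial set of smooth simplices of $Y$. Taking fibers over $x$ turns a covering of $O$ into a finite $G$-set $F$, and $f$ into a $G$-map $F\to\sing_nY$. The homomorphism
$$
C_n(Y)(O)\to\bbz[\sing_nY]^G,\qquad f\otimes m\mapsto\sum_{s\in F}m(s)f(s),
$$
is bijective. Indeed, splitting $F$ into orbits and pushing $m$ forward to their images shows that the source is generated by the symbols $\iota\otimes1$, with $\iota$ the inclusion of a $G$-orbit of simplices. These go to the basis of orbit sums. Hence $\ZB(O)=(A_{2-*})^G$, where $A_*$ is the chain complex of the pair $(\sing T,\ \sing T_1\cup\sing T_2)$.

Smooth singular complexes have the correct homotopy type, also on fixed sets. So the quotient of this pair has the equivariant homotopy type of $S^1\wedge S^1$, with conjugation on both factors, that is, of the $2$-sphere with a half-turn. It follows that $A_*$ is chain homotopy equivalent over $\bbz[\frS]$ to the reduced cellular complex of that sphere. (These are the equivariant Whitehead and cellular approximation theorems \cite[I.3]{May}.) With two poles, two meridians and two hemispheres as cells, this complex and its invariants are
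\begin{equation}
\label{eq:cells}
\bbz[\frS]\xrightarrow{\,1-\sigma\,}\bbz[\frS]\xrightarrow{\,\sigma\mapsto1\,}\bbz
\qquad\text{and}\qquad
\bbz\xrightarrow{\ 0\ }\bbz\xrightarrow{\ 2\ }\bbz,
\end{equation}
in cohomological degrees $0,1,2$. Their cohomology groups are $\bbz,0,0$ and $\bbz,0,\bbz/2$, respectively.

This proves (i). It also proves (iii), because $x\mapsto\beta|_x$ is locally constant by homotopy invariance. In both complexes $H^0$ is generated by $1+\sigma$, which is the class of the torus $S^1\times S^1\subset T$. The value of $\tau$ on this class is $\pm\int_{S^1\times S^1}\omega_2=\pm(2\pi i)^2$, and (ii) follows.
\end{proof}

\begin{corollary}
\label{cor:torsion}
For $\beta\in\HB{2}{M}$, the de Rham class $\tau_*\beta\in\cH^2(\cale^*)$ is real, and it vanishes if and only if $\beta$ is torsion.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:edge} with $a=0$, we have $\cH^2(\cale^*)=H^2(Q;\calv)$, and $H^2(Q;\bbz(2))$ is a subgroup of $\HB{2}{M}$ containing $2\beta$. On this subgroup $\tau_*$ is the composition
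$$
H^2(Q;\bbz(2))\to H^2(Q;\bbr)\to H^2(Q;\calv).
$$
The kernel of the first map is the torsion subgroup, as $Q$ is a compact polyhedron. The second map is injective, being split by the real part $\calv\to\bbr$, and its image is fixed by complex conjugation.
\end{proof}

\section{The group $\PW$}
\label{sec:pw}

The following classical fact removes the curvature from both groups that we wish to compare.

\begin{lemma}
\label{lem:kahler}
A closed $(2,0)$-form $\omega$ on $M$ with real de Rham class is zero.
\end{lemma}

\begin{proof}
We may work on a component of $M$ of dimension $n\geq2$, with K\"ahler form $\kappa$. Since $\bar\omega-\omega$ is exact,
$$
\int\omega\wedge\bar\omega\wedge\kappa^{n-2}=\int\omega\wedge\omega\wedge\kappa^{n-2}.
$$
The right integrand has type $(n+2,n-2)$, so it vanishes. The left one is a positive constant times $|\omega|^2\kappa^n$.
\end{proof}

\begin{definition}[{\cite[Definition 5.7]{dSLF}}]
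A \emph{triple} $(L,\nabla,\mbq)$ is a holomorphic line bundle $L$ on $M$ with a holomorphic connection $\nabla$ and a holomorphic isomorphism $\mbq\colon L\otimes\overline{\sigma^*L}\to\calo$. One requires $\mbq$ to respect the tautological Real structures, to be parallel, and to be positive definite over $X(\bbr)$. The isomorphism classes of triples form the group $\PW$ under tensor product.
\end{definition}

For a nowhere vanishing section $s$ of $L$ over an invariant open set, put $N(s):=\mbq(s\otimes\overline{\sigma^*s})$. The definition gives
$$
N(gs)=gg^\dagger N(s),\qquad N(s)^\dagger=N(s),\qquad N(s)>0\ \text{ at real points},
$$
and $N(s)$ is locally constant when $\nabla s=0$. The \emph{trivial triple} is $(\calo,d)$ with $N(1)=1$.

\begin{proposition}
\label{prop:pw}
There is a natural isomorphism $\PW\cong H^1(Q;\calu)$.
\end{proposition}

\begin{proof}
Let $(L,\nabla,\mbq)$ be a triple, with curvature $\Theta$. The closed $(2,0)$-form $\frac{i}{2\pi}\Theta$ represents the real class $c_1(L)$, so $\Theta=0$ by Lemma \ref{lem:kahler}. Hence $L$ has a nowhere vanishing parallel section $s$ over any standard neighborhood $U$.

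We can arrange that $N(s)=1$. If $U$ is a ball around a real point, then $N(s)$ is a positive constant, and we divide $s$ by its square root. If $U=V\amalg\sigma V$, we divide $s$ by $N(s)$ on $V$ and leave it unchanged on $\sigma V$.

Thus every triple is isomorphic to the trivial one locally on $Q$. Conversely, copies of the trivial triple glued along automorphisms form a triple, because the conditions in the definition are local. The automorphisms of the trivial triple are the functions $g$ with $dg=0$ and $gg^\dagger=1$, that is, the sections of $\calu$. Transition functions therefore give a bijection $\PW\to H^1(Q;\calu)$, which respects products and pull-backs.
\end{proof}

\section{The group $\HD$}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every smooth projective variety $X$ over $\bbr$ there is an exact sequence, natural in $X$,
$$
0\to\PW\to\HD\xrightarrow{\Psi}\sigtor(X)\to0.
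$$
\end{theorem}

\begin{proof}
Let $\calk:=\cone(\tau\colon\ZB\to\cale^*)[-1]$. This is a subcomplex of $\ZD$, with quotient $F^2\cale^*$.
\smallskip

\noindent{\bf Step 1:}\ {\it $\cH^2(\calk)=\HD$.}\
The complex $F^2\cale^*$ starts in degree $2$. So $\cH^2(F^2\cale^*)$ consists of closed $(2,0)$-forms, and the sequence
$$
0\to\cH^2(\calk)\to\HD\to\cH^2(F^2\cale^*)
$$
is exact. If a class $c$ maps to the form $\omega$, then $[\omega]=\tau_*\varrho(c)$ by the definition of $\ZD$ as a cone. This class is real by Corollary \ref{cor:torsion}, and hence $\omega=0$ by Lemma \ref{lem:kahler}.
\smallskip

\noindent{\bf Step 2:}\ {\it The image of $\Psi$.}\
By Step 1 and the exact sequence of the cone $\calk$, the image of $\varrho$ is the kernel of $\tau_*$. By Corollary \ref{cor:torsion}, this is the torsion subgroup of $\HB{2}{M}$. Thus $\Psi$ has image $\sigtor(X)$.
\smallskip

\noindent{\bf Step 3:}\ {\it The kernel of $\Psi$.}\
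The long exact sequence of cohomology sheaves of the cone, with Proposition \ref{prop:local} and \eqref{eq:exp}, gives $\calh^j(\calk)=0$ for $j\leq0$ and
$$
\calh^1(\calk)=\calv/\bbz(2)\cong\calu,\qquad\calh^2(\calk)\xrightarrow{\ \cong\ }\calh^2(\ZB).
$$
Lemma \ref{lem:edge} with $a=1$ now reads
$$
0\to H^1(Q;\calu)\to\HD\to H^0(X(\bbr);\zs).
$$
The last map projects a class to $\ZB$ and restricts it to the real points, so it is $\Psi$. The first group is $\PW$, by Proposition \ref{prop:pw}.

All the maps used commute with pull-back along morphisms of real varieties, so the sequence is natural.
\end{proof}

\begin{remark}
Projectivity was used only through the compactness of $M$ and Lemma \ref{lem:kahler}. The proof therefore applies to any compact K\"ahler manifold with an anti-holomorphic involution. It also applies to any smooth proper real variety, where the lemma follows by pulling $\omega$ back to a smooth projective birational model.
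\end{remark}

\subsection{An application}

Let $H^1(M;\bbr)^-$ denote the $(-1)$-eigenspace of $\sigma^*$.

\begin{corollary}
There is a natural isomorphism
$$
\PW\cong\operatorname{Hom}(H_1(Q;\bbz),U(1))\times H^1(M;\bbr)^-.
$$
\end{corollary}

\begin{proof}
The condition $gg^\dagger=1$ says that $g/|g|$ is invariant under $\sigma$ and that $\log|g|$ is anti-invariant. So $\calu$ is the product of the constant sheaf $U(1)$ and the anti-invariant summand of $\pi_*\bbr$. Since $\pi$ is a finite map, $H^1(Q;\pi_*\bbr)=H^1(M;\bbr)$. Now apply Proposition \ref{prop:pw}.
\end{proof}

\appendix

\section{The Borel version of the signature}
\label{app:borel}

In \cite[\S 5.1]{dSLF} the group $\HB{2}{M}$ is identified with the Borel cohomology group $H^2(E\frS\times_\frS M;\bbz(2))$, and the signature at a real point is read in $H^2(B\frS;\bbz(2))\cong\zs$. The form used in Definition \ref{def:sig} is that of \cite[Remark B.5]{dSLF}. In view of Remark \ref{rem:cone}, we verify directly that the complex of Definition \ref{def:complexes} gives the same group and the same map.

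\begin{proposition}
There is a natural isomorphism
$$
\cH^2(\ZB)\cong H^2(E\frS\times_\frS M;\bbz(2)),
$$
compatible with restriction to real points.
\end{proposition}

\begin{proof}
Sheafify the Bredon complex of the free $\frS$-manifold $M\times\frS$, whose orbit space is $M$, and let $\caln$ be its direct image under $\pi$. The deck involution of $M\times\frS\to M$ makes $\caln$ a complex of sheaves of $\frS$-modules on $Q$. It is quasi-isomorphic to $\pi_*\bbz(2)$, by Proposition \ref{prop:local} for $M\times\frS$. Pull-back sends $\ZB$ into $\caln^\frS$, and so defines a morphism in the derived category from $\ZB$ to the derived invariants of $\pi_*\bbz(2)$. The hypercohomology of the latter is Borel cohomology.

At a free orbit this morphism is a quasi-isomorphism. At a real point it compares the invariants and the derived invariants of the first complex in \eqref{eq:cells}. It is an isomorphism on cohomology in degrees $\leq2$, because $\bbz[\frS]$ has no higher group cohomology. By \eqref{eq:ss} it induces an isomorphism on $\cH^2$. The construction is natural in $M$, and in particular commutes with the inclusion of a real point.
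\end{proof}

\end{document}
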